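\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Qc metrics of Nayatani type]{On the Scalar Curvature of Qc Metrics of Nayatani Type and Convex Cocompact Subgroups of ${\rm Sp}(n+1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shi and Wang that the spherical qc manifold of a convex cocompact subgroup of ${\rm Sp}(n+1,1)$ with critical exponent $\delta$ is scalar positive, negative or vanishing according to the sign of $2n+2-\delta$. The metric of Nayatani type is a power mean of flat metrics. When it is itself taken as the background metric, its scalar curvature is found by differentiating the constant function $1$. Shi and Wang also assert that this curvature has no zeros if $\delta\neq 2n+2$. We show that this is true exactly when the limit set is not a proper subset of a quaternionic chain. In the exceptional case, an explicit conformal change removes the zeros.
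\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A Kleinian group of ${\rm SO}(m+1,1)$ gives a locally conformally flat manifold, the quotient of its domain of discontinuity. Nayatani \cite{Nay97} used the Patterson-Sullivan measure to put a metric on this quotient, and showed that the critical exponent of the group governs the sign of its scalar curvature. The corresponding contact form on spherical CR manifolds is due to Nayatani \cite{Nay99}, Yue \cite{Yue} and Wang \cite{Wang}. Shi and Wang treated the quaternionic contact (qc) case in \cite{SW} and the octonionic case in \cite{SW2}. This paper is concerned with the qc case.

Let $\Gamma$ be a convex cocompact subgroup of ${\rm Sp}(n+1,1)$, with limit set $\Lambda\subset S^{4n+3}$, domain of discontinuity $\Omega$, critical exponent $\delta$ and Patterson-Sullivan measure $\mu$. Up to a constant factor, the \emph{qc metric of Nayatani type} on $\Omega/\Gamma$ is
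\[
g_\Gamma=\left(\int_\Lambda|1-\langle\xi,\zeta\rangle|^{-\delta}d\mu(\zeta)\right)^{\frac2\delta}g_S,
\]
where $g_S$ is the standard qc metric. Theorem 6.1 of \cite{SW} states that its scalar curvature has the sign of $2n+2-\delta$ at every point. It is deduced that $\Omega/\Gamma$ is scalar positive, negative or vanishing if and only if $\delta<2n+2$, $\delta>2n+2$ or $\delta=2n+2$, respectively.

The pointwise statement needs a correction. Call the boundary of a quaternionic line in the ball a \emph{chain}. We prove the statement as it stands whenever $\Lambda$ is not a proper subset of a chain, and also whenever $\delta=2n+2$. In all other cases it is false: the curvature has the asserted sign off the chain, but vanishes on it. We prove the conclusion about $\Omega/\Gamma$ with no exception. In the CR case the role of chains was found by Nayatani \cite[Lemma 2.3, Theorem 2.4]{Nay99}, and Takeuchi \cite[\S5]{Tak} observed that it is overlooked in \cite{Yue,Wang}. The oversight enters \cite{SW} through Lemma 6.1, whose proof is referred to \cite{Wang}. See also \cite[\S4]{CT}, where it is noted that the exception does not affect the positivity of the CR Yamabe constant.

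The earlier computations use a fixed flat or round background metric (cf. \cite[\S6]{SW} and the account of \cite{Nay99} in \cite[\S5]{Tak}). In \cite{SW}, one transports the measure to the Heisenberg group, differentiates the logarithm of the integral twice, cancels terms by the equation of the Green function, and applies the Cauchy-Schwarz inequality to what is left. All these steps disappear if $g_\Gamma$ is taken as the background. Write the flat metric with pole at $\zeta$ as $e^{2h_\zeta}g_\Gamma$. The definition of $g_\Gamma$ then reads
\[
\int_\Lambda e^{\delta h_\zeta}d\mu(\zeta)=1 .
\]
Applying the SubLaplacian to this identity, and using that each $e^{2h_\zeta}g_\Gamma$ has zero scalar curvature, gives at once
\[
s_{g_\Gamma}=8(n+2)(2n+2-\delta)\int_\Lambda|d_bh_\zeta|^2e^{\delta h_\zeta}d\mu(\zeta).
\]
This formula is equivalent to the one in \cite{SW}; our contribution is its derivation. The device is borrowed from statistics, where differentiating the total mass of a family of probability densities twice gives the two classical expressions for the Fisher information.

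In Section 2, we recall the two facts of qc geometry that we use, Biquard's transformation law and the Cayley transform, and prove a lemma on chains. In Section 3, we recall the Patterson-Sullivan measure and define $g_\Gamma$. These three inputs are also quoted in \cite{SW}, and no result proved in that paper is used. In Section 4, we compute the scalar curvature and its zero set. In Section 5, we give a counterexample to the uncorrected statement and determine the sign of $\Omega/\Gamma$ in all cases, without subelliptic or spectral theory.

\section{Qc manifolds and the standard sphere}
\subsection{Qc manifolds}
A \emph{qc manifold} has dimension $4n+3$, $n\geq1$. It carries a distribution $H$, locally the kernel of a form $\Theta=(\theta_1,\theta_2,\theta_3)$ with values in ${\rm Im}\,\mathbb H$, and a metric $g$ on $H$ such that $d\theta_s|_H=g(I_s\cdot,\cdot)$, where $I_1,I_2,I_3$ satisfy the quaternion relations. The form $\Theta$ determines $g$. If $\lambda$ is a positive function and $\alpha$ takes values in the unit quaternions, then
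\begin{equation}\label{form}
\lambda\,\alpha\Theta\bar\alpha\quad\text{determines the metric}\quad\lambda g
\end{equation}
(cf. \cite{Biq} and \cite[\S2]{IMV1}). Let $\nabla$ be the Biquard connection of $g$ (see \cite{Duc} for $n=1$) and $s_g$ its scalar curvature. For a function $h$, put
\[
d_bh=dh|_H,\qquad \Delta_gh=-\sum_{a=1}^{4n}(\nabla_{e_a}dh)(e_a),
\]
where $\{e_a\}$ is an orthonormal basis of $H$. For a constant $c$, the chain rule gives
\begin{equation}\label{chainrule}
\Delta_ge^{ch}=c\,e^{ch}\left(\Delta_gh-c|d_bh|_g^2\right).
\end{equation}

\begin{prop}[Biquard \cite{Biq}; cf. {\cite[\S3]{IMV1}}]
If $\tilde g=e^{2h}g$, then
\begin{equation}\label{law}
e^{2h}s_{\tilde g}=s_g+8(n+2)\left(\Delta_gh-(2n+2)|d_bh|_g^2\right).
\end{equation}
\end{prop}

\subsection{Flat metrics on the sphere}
We regard $\mathbb H^{n+1}$ as a left vector space with $\langle q,p\rangle=\sum_lq_l\bar p_l$. Let $B$ be its open unit ball and $S=S^{4n+3}$ its unit sphere. The standard qc structure of $S$ is
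\[
\Theta_S=2\langle d\xi,\xi\rangle,\qquad H_\xi=\{v:\langle v,\xi\rangle=0\},\qquad g_S(v,v)=4|v|^2 .
\]
With this normalization $s_{g_S}=4n(n+2)$ (cf. \cite[\S1]{IMV1}).

The quaternionic Heisenberg group $(\mathscr H^n,\Theta_0)$ has flat Biquard connection. The Cayley transform is a diffeomorphism $F:S\setminus\{(0,\dots,0,-1)\}\to\mathscr H^n$ with
\[
F^*\Theta_0=c\,|1+\xi_{n+1}|^{-2}\alpha\Theta_S\bar\alpha ,
\]
where $c>0$ is a constant and $|\alpha|=1$ (cf. \cite{IMV2,IV}). By (\ref{form}) and the transitivity of ${\rm Sp}(n+1)$ on $S$, for every $\zeta\in S$ the metric
\begin{equation}\label{flat}
g_\zeta:=|1-\langle\cdot,\zeta\rangle|^{-2}g_S\quad\text{has}\quad s_{g_\zeta}=0\quad\text{on }S\setminus\{\zeta\}.
\end{equation}

\subsection{The action of ${\rm Sp}(n+1,1)$ and chains}
The group ${\rm Sp}(n+1,1)$ acts on $\mathbb H^{n+2}$ from the right and preserves the form $q_{n+2}\bar p_{n+2}-\sum_{l\leq n+1}q_l\bar p_l$. Its action on $B\cup S$ is defined by
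\begin{equation}\label{action}
(\xi,1)\gamma=j_\gamma(\xi)\,(\gamma(\xi),1),\qquad j_\gamma(\xi)\in\mathbb H\setminus\{0\}.
\end{equation}
The invariance of the form says that
\[
1-\langle\xi,\zeta\rangle=j_\gamma(\xi)\bigl(1-\langle\gamma(\xi),\gamma(\zeta)\rangle\bigr)\overline{j_\gamma(\zeta)}.
\]
Differentiating in $\xi\in S$ and then setting $\zeta=\xi$, we get $\Theta_S=j_\gamma(\gamma^*\Theta_S)\overline{j_\gamma}$. With $|\gamma'|:=|j_\gamma|^{-1}$, we therefore have
\begin{equation}\label{mobius}
\gamma^*g_S=|\gamma'|^2g_S,\qquad
|1-\langle\gamma(\xi),\gamma(\zeta)\rangle|=|\gamma'(\xi)|\,|\gamma'(\zeta)|\,|1-\langle\xi,\zeta\rangle| .
\end{equation}

The \emph{chain} through two distinct points $\xi,\zeta\in S$ is the $3$-sphere cut out of $S$ by the affine line $\xi+\mathbb H(\zeta-\xi)$. Two distinct points lie on exactly one chain. It consists of the $\eta\in S$ with $(\eta,1)$ in the span of $(\xi,1)$ and $(\zeta,1)$, so ${\rm Sp}(n+1,1)$ permutes the chains. It does so transitively, being doubly transitive on $S$.

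\begin{lem}\label{chain}
Let $\xi\in S$ and $\zeta,\eta\in S\setminus\{\xi\}$. The functions $\log|1-\langle\cdot,\zeta\rangle|$ and $\log|1-\langle\cdot,\eta\rangle|$ have the same differential on $H_\xi$ if and only if $\xi,\zeta,\eta$ lie on one chain.
\end{lem}
\begin{proof}
The vector $w_\zeta=(1-\langle\zeta,\xi\rangle)^{-1}(\zeta-\xi)$ is the only vector of the line $\mathbb H(\zeta-\xi)$ with $\langle w_\zeta,\xi\rangle=-1$. The derivative of $\log|1-\langle\cdot,\zeta\rangle|$ along $v\in H_\xi$ is
\[
-{\rm Re}\left(\langle v,\zeta\rangle(1-\langle\xi,\zeta\rangle)^{-1}\right)=-{\rm Re}\langle v,w_\zeta\rangle .
\]
Since $w_\zeta-w_\eta\in H_\xi$, the two differentials agree on $H_\xi$ if and only if $w_\zeta=w_\eta$, that is, $\mathbb H(\zeta-\xi)=\mathbb H(\eta-\xi)$.
\end{proof}

\section{Discrete subgroups and the Patterson-Sullivan measure}
Let $\Gamma$ be a discrete subgroup of ${\rm Sp}(n+1,1)$. Its \emph{limit set} $\Lambda$ is the set of accumulation points in $S$ of the orbit of $0\in B$. The action on $\Omega=S\setminus\Lambda$ is properly discontinuous, and we always assume $\Omega\neq\emptyset$. Functions and metrics on $\Omega/\Gamma$ are understood as $\Gamma$-invariant ones on $\Omega$, so torsion is allowed. The group is \emph{convex cocompact} if $(B\cup\Omega)/\Gamma$ is compact; then $\Omega/\Gamma$ is compact too. The \emph{critical exponent} is normalized as in \cite{SW}:
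\[
\delta=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}e^{-\frac s2d(0,\gamma(0))}<\infty\Big\},\qquad \cosh\frac{d(0,q)}2=\frac1{\sqrt{1-|q|^2}} .
\]

Suppose that $\Lambda$ has more than two points. Then $\delta>0$, and $\Lambda$ is the smallest nonempty closed invariant subset of $S$ (cf. \cite{CG,Cor}). By the construction of Patterson and Sullivan (cf. \cite[Proposition 5.1]{Cor}), there is a probability measure $\mu$ on $\Lambda$ with
\begin{equation}\label{PS}
\gamma^*\mu=|\gamma'|^\delta\mu,\qquad\gamma\in\Gamma .
\end{equation}
Its support is invariant, and hence is all of $\Lambda$. On $\Omega$ define
\begin{equation}\label{def}
g_\Gamma=\psi g_S,\qquad\psi(\xi)=\left(\int_\Lambda|1-\langle\xi,\zeta\rangle|^{-\delta}d\mu(\zeta)\right)^{\frac2\delta}.
\end{equation}
Since $\Lambda$ is compact and disjoint from $\Omega$, we may differentiate under the integral sign, here and below. Substituting $\gamma(\zeta)$ for $\zeta$ and using (\ref{mobius}) and (\ref{PS}), we get
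\begin{equation}\label{inv}
\psi\circ\gamma=|\gamma'|^{-2}\psi,\qquad\text{that is,}\qquad\gamma^*g_\Gamma=g_\Gamma .
\end{equation}

If $\Lambda=\{\zeta_1,\zeta_2\}$, then $\Gamma$ is a finite extension of a loxodromic cyclic group and $\delta=0$. In this case we give each point mass $\frac12$ and read (\ref{def}) as its limit for $\delta\to0$:
\[
\psi(\xi)=|1-\langle\xi,\zeta_1\rangle|^{-1}|1-\langle\xi,\zeta_2\rangle|^{-1}.
\]
Then (\ref{inv}) still holds, because (\ref{mobius}) at $(\zeta_1,\zeta_2)$ gives $|\gamma'(\zeta_1)||\gamma'(\zeta_2)|=1$.

\begin{rem}
The metric of \cite{SW} is $\left(\int_\Lambda G_S^\kappa d\mu\right)^{2/\delta}g_S$, where $\kappa=\delta/(2n+2)$ and $G_S$ is the Green function of the qc Yamabe operator of $S$. It is a constant multiple of (\ref{def}), because $G_S(\xi,\zeta)$ is a constant multiple of $|1-\langle\xi,\zeta\rangle|^{-(2n+2)}$. Indeed, for $\zeta=(0,\dots,0,1)$, one obtains $G_S$ by multiplying Kaplan's fundamental solution $\|F(\xi)\|^{-(4n+4)}$ \cite{Kap} by the conformal weight $|1+\xi_{n+1}|^{-(2n+2)}$, and the Heisenberg norm satisfies $\|F(\xi)\|^2=|1-\xi_{n+1}|/|1+\xi_{n+1}|$. This remark serves only to match the definitions.
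\end{rem}

\section{The scalar curvature of the qc metric of Nayatani type}
Put $Z=C\setminus\Lambda$ if $\Lambda$ is contained in a chain $C$, and $Z=\emptyset$ otherwise. Thus $Z$ is empty unless $\Lambda$ is a proper subset of a chain.

\begin{thm}\label{main}
Let $\Gamma$ be a discrete subgroup of ${\rm Sp}(n+1,1)$ whose limit set has at least two points. If $\delta=2n+2$, then $s_{g_\Gamma}$ vanishes identically. If $\delta<2n+2$ (resp. $\delta>2n+2$), then $s_{g_\Gamma}$ is positive (resp. negative) at every point of $\Omega\setminus Z$, and vanishes on $Z$.
\end{thm}
\begin{proof}
The SubLaplacian $\Delta$ and all norms are those of $g_\Gamma$. For $\zeta\in\Lambda$, write $g_\zeta=e^{2h_\zeta}g_\Gamma$ on $\Omega$, so that
\[
h_\zeta=-\log|1-\langle\cdot,\zeta\rangle|-\tfrac12\log\psi .
\]
Since $g_\zeta$ has zero scalar curvature by (\ref{flat}), the law (\ref{law}) gives
\begin{equation}\label{each}
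s_{g_\Gamma}=8(n+2)\left((2n+2)|d_bh_\zeta|^2-\Delta h_\zeta\right)\qquad\text{for every }\zeta\in\Lambda .
\end{equation}
By (\ref{def}) we have $\int_\Lambda e^{\delta h_\zeta}d\mu(\zeta)\equiv1$. So at each point of $\Omega$, $d\nu=e^{\delta h_\zeta}d\mu(\zeta)$ is a probability measure with support $\Lambda$. Applying $d_b$ and $\Delta$ to this identity and using (\ref{chainrule}), we get
\begin{equation}\label{mean}
\int_\Lambda d_bh_\zeta\,d\nu=0,\qquad\int_\Lambda\Delta h_\zeta\,d\nu=\delta\int_\Lambda|d_bh_\zeta|^2d\nu .
\end{equation}
(If $\delta=0$, apply them to $h_{\zeta_1}+h_{\zeta_2}\equiv0$ instead.) Integrating (\ref{each}) against $\nu$ now yields
\begin{equation}\label{formula}
s_{g_\Gamma}=8(n+2)(2n+2-\delta)\int_\Lambda|d_bh_\zeta|^2d\nu .
\end{equation}

The last integral vanishes at $\xi\in\Omega$ if and only if $d_bh_\zeta(\xi)=0$ for all $\zeta\in\Lambda$. By the first identity in (\ref{mean}), this holds if and only if $d_bh_\zeta(\xi)$ is independent of $\zeta\in\Lambda$. By Lemma \ref{chain}, this means that $\Lambda\cup\{\xi\}$ lies on one chain, that is, $\xi\in Z$.
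\end{proof}

\begin{rem}
The derivation of (\ref{formula}) uses only the shape of (\ref{law}). For example, in Riemannian dimension $m$ the constants $8(n+2)$ and $2n+2$ become $2(m-1)$ and $\frac{m-2}2$, and the same lines give the scalar curvature formula of \cite{Nay97}.
\end{rem}

\section{The spherical qc manifolds of convex cocompact subgroups}
\subsection{A group with limit set in a chain}
The set $Z$ can be nonempty under the hypotheses of \cite[Theorem 6.1]{SW}. Let $\Gamma$ be a torsion-free cocompact lattice of ${\rm SU}(1,1)$, acting on the last two coordinates of $\mathbb H^{n+2}$. It acts cocompactly on the totally geodesic disc $\{(0,\dots,0,z):z\in\mathbb C,\ |z|<1\}$, so it is convex cocompact and $\Lambda$ is the boundary circle. The series $\sum_\gamma(1-|\gamma(0)|)^{s/2}$ converges exactly for $s>2$, so $\delta=2<2n+2$. The circle is a proper subset of the chain
\[
C_0=\{\xi\in S:\xi^0=0\},\qquad\xi^0:=(\xi_1,\dots,\xi_n).
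\]
Hence $s_{g_\Gamma}$ vanishes at $p=(0,\dots,0,\mathbf j)\in\Omega$.

This can be checked without Theorem \ref{main}. Here $\mu$ is normalized arc length. Writing $\xi_{n+1}=a+b\mathbf j$ with $a,b\in\mathbb C$, we find
\[
\psi=\left((2-|\xi^0|^2)^2-4|a|^2\right)^{-\frac12}.
\]
So $h=\frac12\log\psi$ has a critical point at $p$, with quadratic part $\frac14(|\xi^0|^2+|a|^2)$. Since $H_p=\mathbb H^n\times0$, we get $\Delta_{g_S}h(p)=-\frac n2$. The right side of (\ref{law}) at $p$ is $4n(n+2)-8(n+2)\frac n2=0$.

\subsection{The sign of the conformal class}
We call $\Omega/\Gamma$ \emph{scalar positive}, \emph{negative} or \emph{vanishing} if some $\Gamma$-invariant metric on $\Omega$ conformal to $g_S$ has everywhere positive, negative or zero scalar curvature, respectively. Let $u>0$ and take $e^{(2n+2)h}=u$ in (\ref{chainrule}) and (\ref{law}). We see that the scalar curvature of $u^{\frac1{n+1}}g$ has at each point the sign of
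\begin{equation}\label{yamabe}
L_gu=b_n\Delta_gu+s_gu,\qquad b_n=\frac{4(n+2)}{n+1}.
\end{equation}

\begin{cor}
Let $\Gamma$ be a convex cocompact subgroup of ${\rm Sp}(n+1,1)$ whose limit set is not a single point. Then $\Omega/\Gamma$ is scalar positive, negative or vanishing if and only if $\delta<2n+2$, $\delta>2n+2$ or $\delta=2n+2$, respectively.
\end{cor}
\begin{proof}
The three cases exclude one another by the usual maximum principle. Suppose that the scalar curvatures of $g$ and $u^{\frac1{n+1}}g$ have constant signs $\sigma_1,\sigma_2\in\{-1,0,1\}$ on the compact space $\Omega/\Gamma$. Then (\ref{yamabe}) gives $\sigma_2\geq\sigma_1$ at a maximum of $u$, and $\sigma_2\leq\sigma_1$ at a minimum.

It remains to find a metric whose scalar curvature has everywhere the sign $\sigma$ of $2n+2-\delta$. If $\Lambda$ is empty, then $\Gamma$ is finite and $\delta=0$. After conjugation $\Gamma$ fixes $0\in B$, and $g_S$ will do. Otherwise $g_\Gamma$ will do by Theorem \ref{main}, unless $\sigma\neq0$ and $\Lambda$ lies in a chain.

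In that case the chain is unique, hence $\Gamma$-invariant, and after conjugation it is $C_0$. Then $\Gamma$ preserves $0\times\mathbb H^2$ and acts isometrically on its orthogonal complement $\mathbb H^n\times0$. So $|\gamma(\xi)^0|=|\gamma'(\xi)||\xi^0|$ by (\ref{action}), and the smooth function
\[
f(\xi)=\psi(\xi)|\xi^0|^2
\]
is $\Gamma$-invariant by (\ref{inv}). At $\xi\in Z$ we have $\xi^0=0$ and $H_\xi=\mathbb H^n\times0$. Thus $df=0$ there, and the Hessian of $f$ on $H_\xi$ is $\frac12g_\Gamma$. Hence $\Delta_{g_\Gamma}f=-2n$ on $Z$.

Let $u=1-\sigma\varepsilon f$, with $\varepsilon>0$ so small that $u\geq\frac12$. By Theorem \ref{main},
\[
\sigma L_{g_\Gamma}u=|s_{g_\Gamma}|\,u-\varepsilon b_n\Delta_{g_\Gamma}f .
\]
This is positive wherever $\Delta_{g_\Gamma}f<0$. The rest of $\Omega/\Gamma$ is compact and misses $Z/\Gamma$, so $|s_{g_\Gamma}|$ has a positive lower bound on it. The expression is therefore positive there as well when $\varepsilon$ is small, and $u^{\frac1{n+1}}g_\Gamma$ is the required metric.
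\end{proof}

\end{document}
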